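\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=(\arabic*),itemsep=0em}

\newcommand{\sslash}{/\mkern-6mu/}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{{\mathbb A^1}}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\X}{\mathcal X}
\newcommand{\cpl}[1]{{#1}^{\wedge}_{p}}
\newcommand{\cplb}[1]{(#1)^{\wedge}_{p}}
\newcommand{\SH}{\operatorname{SH}^{S^1}\!(k)}
\newcommand{\ph}{{p\heartsuit}}
\newcommand{\cov}[1]{\langle #1\rangle}
\newcommand{\piM}{\pi^{\mathrm M}}
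\newcommand{\nis}{{\mathrm{nis}}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\cofib}{\operatorname{cofib}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{A $p$-adic Whitehead theorem for connected motivic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $p$-completed homotopy groups for all pointed connected motivic spaces over a perfect field, and prove that they detect $p$-equivalences and satisfy a Hurewicz theorem, without any nilpotence assumption. For nilpotent spaces and in degrees $\ge 2$ they agree with the groups defined by Mattis. We also show that Mattis' own groups detect $p$-equivalences of nilpotent spaces with nonabelian fundamental group, which he left open, and that they are not invariant under $p$-equivalences once metabelian fundamental groups are allowed. The Bousfield--Kan short exact sequence is extended to nilpotent objects of any $\infty$-topos with enough points, and to non-nilpotent motivic spaces such as $\PP^2_{\mathbb C}$.
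\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime $p$. A map of connected anima is an $\F_p$-homology equivalence exactly if it induces isomorphisms on the homotopy groups of the $\F_p$-localizations \cite{Bou}. For nilpotent anima, these groups are computed by the following theorem \cite[VI.5.1]{BK}.

\begin{thm}[Bousfield--Kan]\label{thm:BK}
For a pointed nilpotent anima $X$ and $n\ge1$ there is a natural short exact sequence
\[0\to \Ext(\Z/p^\infty,\pi_nX)\to\pi_n(\cpl X)\to\Hom(\Z/p^\infty,\pi_{n-1}X)\to0.\]
\end{thm}

Mattis \cite{Mat} found a motivic version. Let $k$ be a perfect field and $\SH$ the category of motivic $S^1$-spectra. A map $f$ of motivic spaces is a \emph{$p$-equivalence} if $(\Sigma^\infty_+f)\sslash p$ is an equivalence in $\SH$. Mattis defines a $p$-adic t-structure on $\SH$, derived completion functors $\LL_0,\LL_1$ with values in its heart $\SH^\ph$, and $p$-completed homotopy groups of pointed motivic spaces. We denote the latter by $\piM_n$. The unstable part of his main theorem \cite[Theorem 1.2]{Mat} is as follows.

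\begin{thm}[Mattis]\label{thm:Mattis}
Let $f\colon X\to Y$ be a map of pointed nilpotent motivic spaces. For $n\ge2$ there is a short exact sequence
\[0\to\LL_0\pi_n(X)\to\piM_n(X)\to\LL_1\pi_{n-1}(X)\to0\]
in $\SH^\ph$. If $f$ is a $p$-equivalence, then all $\piM_n(f)$ are isomorphisms. The converse is true provided that $\pi_1(X)$ and $\pi_1(Y)$ are abelian.
\end{thm}

This falls short of the classical picture in three ways. First, the converse needs abelian fundamental groups; whether this is necessary is left open in \cite[Remarks 4.72 and 5.53]{Mat}. Already $\PP^1$ is nilpotent with nonabelian fundamental group. Second, neither implication is proved for non-nilpotent spaces such as $\PP^2$. Third, the exact sequence rests on a Gersten injectivity property, and so is not available for general sheaves. The later work on unstable completions that we know of, such as \cite{MatEt,BEM}, does not remove these restrictions. The integral Whitehead theorem of Asok--Bachmann--Hopkins \cite{ABH} also concerns nilpotent spaces.

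Our main result is the following.

\begin{thm}\label{thm:main}
Let $k$ be a perfect field. To every pointed connected motivic space $X$ one can functorially attach a Nisnevich sheaf of groups $\pi_1^p(X)$ and objects $\pi_n^p(X)\in\SH^\ph$ for $n\ge2$, with the following properties.
\begin{enumerate}
\item A map $f$ of pointed connected motivic spaces is a $p$-equivalence if and only if $\pi^p_n(f)$ is an isomorphism for all $n\ge1$.
\item Let $n\ge2$. Then $(\Sigma^\infty X)\sslash p$ is $n$-connective if and only if $\pi_i^p(X)$ is trivial for $1\le i<n$. In this case $\pi_n^p(X)\cong\pi_n^p(\Sigma^\infty X)$.
\item For nilpotent $X$ there are natural isomorphisms $\pi_n^p(X)\cong\piM_n(X)$ for $n\ge2$, and $B\piM_1(X)$ is the $p$-completion of the sheaf $B\pi_1^p(X)$.
\item A map $f$ of pointed nilpotent motivic spaces is a $p$-equivalence if and only if $\piM_n(f)$ is an isomorphism for all $n\ge1$.
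\item If $X$ is schemewise $\A$-nilpotent (Definition~\ref{def:schemewise}), then for $n\geq2$ there is a natural short exact sequence
\[0\to\LL_0\pi_n(X)\to\pi^p_n(X)\to\LL_1\pi_{n-1}(X)\to0.\]
This applies to all nilpotent $X$. If $k$ is infinite, of characteristic $\ne2$ and of finite $2$-cohomological dimension, it also applies whenever $\pi_1(X)=\Gm$, for instance to $\PP^m$ $(m\ge2)$ and to $BGL_m$.
\end{enumerate}
\end{thm}
\begin{proof}
The functors are introduced in Definition~\ref{def:pip}. For the five statements see, in order, Theorem~\ref{thm:whitehead}; Theorem~\ref{thm:hurewicz}; Proposition~\ref{prop:ses-motivic} and Theorem~\ref{thm:comparison}; Corollary~\ref{cor:question}; Propositions~\ref{prop:ses-motivic} and~\ref{prop:Gm}.
\end{proof}

Statement (4) settles the question left open by Mattis. To go beyond nilpotent spaces one has to change the definition:

\begin{thm}\label{thm:intro-example}
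Suppose that $k$ has a nontrivial finite extension of degree prime to $2p$. Then there is a metabelian strongly $\A$-invariant sheaf of groups $G$ such that $BG\to*$ is a $p$-equivalence of motivic spaces, but $\piM_1(BG)\neq1$.
\end{thm}
\begin{proof}
This is proved in Section~\ref{sec:example}.
\end{proof}

The closest earlier examples are those of Du \cite{Du}, who used field extensions to construct nilpotent motivic fundamental groups whose abelianization is not $\A$-invariant. By Theorem~\ref{thm:Mattis}, a group as in Theorem~\ref{thm:intro-example} cannot be nilpotent.

The third restriction can be removed as well.

\begin{thm}\label{thm:intro-topos}
Let $\X$ be an $\infty$-topos with enough points. On pointed nilpotent objects of $\X$ there are functors $\Pi_n$, with values in sheaves of groups for $n=1$ and in $\Sp(\X)^\ph$ for $n\ge2$, and natural short exact sequences
\[0\to\LL_0\pi_n(X)\to\Pi_n(X)\to\LL_1\pi_{n-1}(X)\to0\qquad(n\ge2).\]
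A map $f$ of such objects is a $p$-equivalence if and only if all $\Pi_n(f)$ are isomorphisms.
\end{thm}
\begin{proof}
See Theorems~\ref{thm:ses} and~\ref{thm:topos}.
\end{proof}

As a consequence, the $\Pi_n$ detect $p$-equivalences of $\A$-nilpotent motivic spaces over any noetherian base of finite dimension (Corollary~\ref{cor:base}).

\begin{rmk}
We do not know whether Theorem~\ref{thm:main}(1) can be achieved with a functor in degree one that restricts to $\piM_1$ on the nose. We complete in the category of \emph{connected} motivic spaces. Our results neither use nor address \cite[Conjecture 5.24]{Mat}, which would compare this with completion in the category of all motivic spaces.
\end{rmk}

\subsection*{Outline}
In Section~\ref{sec:prufer} we express $\LL_0$ and $\LL_1$ through the largest divisible $p$-torsion subsheaf $T(A)$ of a sheaf $A$. In Section~\ref{sec:topos} we modify the Whitehead tower by treating $T(\pi_{n-1})$ as if it lived in degree $n$. The layers of the new tower are canonically infinite loop objects, and the completions of the corresponding spectra are the $\Pi_n$. Section~\ref{sec:nis} deals with convergence of towers of Nisnevich sheaves.

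Section~\ref{sec:motivic} contains the two main motivic ingredients. The first is that $T(A)$ is strictly $\A$-invariant if $A$ is, and can then be computed on fields. The second is a plus construction, which shows that the $\Pi_n$ can be applied to every $p$-complete connected motivic space. The classical facts that we use are stated in Appendix~\ref{sec:appendix}.

\subsection*{Notation}
Throughout, $\X$ is an $\infty$-topos with enough points, and its objects are called sheaves. We write $C(X)=\Z\otimes\Sigma^\infty_+X$, with reduced version $\tilde C(X)$, relative version $C(Y,X)$ and homology sheaves $H_n$. The cofiber of $p$ on a sheaf of spectra $E$ is $E\sslash p$, and $\cpl E=\lim_rE\sslash p^r$. The $p$-equivalences of $\X$ are the stalkwise $\F_p$-homology equivalences \cite[Lemma 3.11]{Mat}, and $X\mapsto\cpl X$ is the localization at these maps. We call $X$ \emph{$p$-acyclic} if $X\to*$ is a $p$-equivalence.

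\subsection*{Conventions}
The $p$-adic t-structure on $\Sp(\X)$ or $\SH$ is the one for which $E$ is $n$-connective if and only if $E\sslash p$ is $n$-connective in the usual sense \cite[Lemmas 2.15 and 2.16]{Mat}. Its homotopy objects $\pi_n^p$ invert $p$-equivalences, and $\LL_iA=\pi_i^p(A)$ for an abelian sheaf $A$. From now on, ``connective'' always has its usual meaning; a map is $n$-connective if its fibers are. Nilpotent objects are pointed and connected \cite[Definition A.10]{Mat}. A pointed connected sheaf is \emph{stalkwise nilpotent} if its stalks are nilpotent. Numbers in \cite{Mat} refer to the arXiv version.

\section{Pr\"ufer Sheaves}\label{sec:prufer}

\begin{defn}
An abelian group is \emph{Pr\"ufer} if it is $p$-divisible and $p$-power torsion, i.e.\ a sum of copies of $\Z/p^\infty$. A sheaf of groups is \emph{Pr\"ufer} if its stalks are.
\end{defn}

Among abelian groups, Pr\"ufer groups are closed under sums, quotients, extensions, and tensor products with arbitrary groups. The tensor product of two of them is zero.

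\begin{lem}\label{lem:T}
Every sheaf of groups $G$ has a largest subsheaf of groups $T(G)$ with Pr\"ufer abelianization, and a largest one $P(G)$ with $p$-divisible abelianization. Both are normal and functorial in $G$, and $T(G)\subset P(G)$. The quotient $\bar G\coloneqq G/T(G)$ satisfies $T(\bar G)=1$. If $T(G)$ has nilpotent stalks, then it is Pr\"ufer.
\end{lem}
\begin{proof}
The class of groups with Pr\"ufer (resp.\ $p$-divisible) abelianization is closed under quotients and extensions, and contains every group generated by subgroups in the class. Generated subsheaves, normal closures and images commute with stalks. This gives everything but the last claim. If $H^{\mathrm{ab}}$ is Pr\"ufer, then $[H,H]/[H,[H,H]]$ is a quotient of $H^{\mathrm{ab}}\otimes H^{\mathrm{ab}}=0$. If $H$ is also nilpotent, it is therefore abelian.
\end{proof}

In particular, an epimorphism $G\to G'$ with Pr\"ufer kernel induces an isomorphism $\bar G\cong\bar G'$. We write $\bar\pi_nX$ for $\pi_nX/T(\pi_nX)$.

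\begin{lem}\label{lem:heart}
Let $E\in\Sp(\X)$ be concentrated in degrees $0$ and $-1$. Suppose that $T(\pi_0E)=0$ and that $\pi_{-1}E$ is Pr\"ufer. Then $\cpl E\in\Sp(\X)^\ph$.
\end{lem}
\begin{proof}
Since $\pi_{-1}E$ is $p$-divisible, $\cpl E\sslash p\cong E\sslash p$ is connective. Let $F$ be such that $F\sslash p$ is $1$-connective. We have to show that $\Map(F,\cpl E)$ is contractible. Put
\[F'=\fib(F\to F[1/p])\cong\colim_r\Sigma^{-1}F\sslash p^r.\]
This is connective with $p$-power torsion homotopy sheaves. As $F'\sslash p\cong F\sslash p$, the sheaf $\pi_0F'$ is Pr\"ufer. Hence
\[\Map(F,\cpl E)\cong\lim_r\Map(\Sigma^{-1}F\sslash p^r,E)\cong\Map(F',E)\cong\Hom(\pi_0F',\pi_0E)=0.\qedhere\]
\end{proof}

\begin{cor}\label{cor:Li}
For an abelian sheaf $A$ there are natural isomorphisms $\LL_0A\cong\cpl{\bar A}$ and $\LL_1A\cong\Sigma^{-1}\cpl{T(A)}$.
\end{cor}
\begin{proof}
Both objects lie in the $p$-adic heart by Lemma~\ref{lem:heart}. Now use the fiber sequence $\cpl{T(A)}\to\cpl A\to\cpl{\bar A}$.
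\end{proof}

Accordingly, for any sheaf of groups $G$ such that $T(G)$ is abelian, we put $\LL_1G\coloneqq\Sigma^{-1}\cpl{T(G)}$.

\section{The \texorpdfstring{$p$}{p}-adic Whitehead Tower in \texorpdfstring{$\infty$}{infinity}-Topoi}\label{sec:topos}

\subsection{The Short Exact Sequence}

\begin{defn}
For a pointed connected sheaf $X$ and $n\ge2$ put
\[X\cov n\coloneqq\fib\bigl(\tau_{\ge n-1}X\to K(\bar\pi_{n-1}X,n-1)\bigr),\qquad \Pi_n(X)\coloneqq\pi_n^p\bigl(\tilde C(X\cov n)\bigr).\]
We call $X$ \emph{tame} if $X\cov2$ is stalkwise nilpotent.
\end{defn}

Thus $X\cov n$ has homotopy sheaves $T(\pi_{n-1}X)$ in degree $n-1$ and $\pi_iX$ in degrees $i\ge n$, and no others. Stalkwise nilpotent sheaves are tame. If $X$ is tame, then $T(\pi_1X)$ is Pr\"ufer by Lemma~\ref{lem:T}.

\begin{prop}\label{prop:layers}
For tame $X$ and $n\ge2$ there are a sheaf of spectra $E_n(X)$ and a map $u\colon\tilde C(X\cov n)\to E_n(X)$, natural in $X$, such that:
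\begin{enumerate}
\item $E_n(X)$ has homotopy sheaves $\bar\pi_nX$ in degree $n$ and $T(\pi_{n-1}X)$ in degree $n-1$, and no others;
\item $\fib(u)\sslash p$ is $(n+1)$-connective, and $\Pi_n(X)\cong\Sigma^{-n}\cpl{E_n(X)}$;
\item $u$ induces a natural fiber sequence $X\cov{n+1}\to X\cov n\to\Omega^\infty E_n(X)$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $W=X\cov n$ and define
\[E_n(X)\coloneqq\cofib\bigl(\Sigma^nT(H_nW)\to\tau_{\le n}\tilde C(W)\bigr).\]
By the Hurewicz theorem, $\tilde C(W)$ is $(n-1)$-connective with $H_{n-1}W=T(\pi_{n-1}X)$. By Lemma~\ref{lem:A-hurewicz} on stalks, $\pi_nX\to H_nW$ is an epimorphism with Pr\"ufer kernel, so $\bar\pi_nX\cong H_nW/T(H_nW)$. This proves (1). The fiber of $u$ is $n$-connective with $p$-divisible $\pi_n$, so (2) follows from Lemma~\ref{lem:heart}.

Let $F$ be the fiber of $W\to\Omega^\infty E_n(X)$. By the above, $F\to X$ identifies the homotopy sheaves of $F$ with those of $X\cov{n+1}$. Hence both maps $F\leftarrow F\cov{n+1}\to X\cov{n+1}$ are equivalences.
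\end{proof}

\begin{thm}\label{thm:ses}
For tame $X$ and $n\ge2$ there is a natural short exact sequence in $\Sp(\X)^\ph$
\[0\to\LL_0\pi_n(X)\to\Pi_n(X)\to\LL_1\pi_{n-1}(X)\to0.\]
\end{thm}
\begin{proof}
Complete the fiber sequence $\bar\pi_nX\to\Sigma^{-n}E_n(X)\to\Sigma^{-1}T(\pi_{n-1}X)$. By Corollary~\ref{cor:Li} and Proposition~\ref{prop:layers}, the result has the required terms. A fiber sequence of objects of a heart is a short exact sequence.
\end{proof}

\subsection{Detecting \texorpdfstring{$p$}{p}-Equivalences}

\begin{prop}\label{prop:detect}
Let $f\colon X\to Y$ be a map of tame sheaves such that $\Pi_n(f)$ is an isomorphism for all $n\ge2$. Then $f\cov2$ is a $p$-equivalence.
\end{prop}
\begin{proof}
Each $E_n(f)$ is a $p$-equivalence of $1$-connective sheaves of spectra, so $\Omega^\infty E_n(f)$ is a $p$-equivalence \cite[Lemma 3.16]{Mat}. Fix a point of $\X$, and let $g_n$ be the $p$-completion of the stalk of $f\cov n$. By Proposition~\ref{prop:layers}(3) and Theorem~\ref{thm:A-nilp}(1), the maps $g_n$ and $g_{n+1}$ have the same fiber. By Theorem~\ref{thm:BK}, source and target of $g_n$ are $n$-connective. So the fiber of $g_2$ is contractible.
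\end{proof}

The converse needs more care, because $T$ need not commute with stalks.

\begin{prop}\label{prop:invariance}
Let $f\colon X\to Y$ be a $p$-equivalence of stalkwise nilpotent sheaves. Then $f\cov n$ is a $p$-equivalence for all $n\ge2$.
\end{prop}
\begin{proof}
Let $t_X\subset\pi_{n-1}X$ and $t_Y\subset\pi_{n-1}Y$ be the subsheaves of $p$-power torsion sections. They are sheaves of groups, since the stalks are nilpotent, and they contain $T(\pi_{n-1}X)$ and $T(\pi_{n-1}Y)$. By Lemma~\ref{lem:A-torsion} on stalks, $t_X\to t_Y$ is an epimorphism with Pr\"ufer kernel. Therefore
\begin{equation}\label{eq:preimage}
T(\pi_{n-1}X)=t_X\cap f^{-1}\bigl(T(\pi_{n-1}Y)\bigr).
\end{equation}

Now fix a point $x$, and let $D$ and $D'$ be the stalks of $T(\pi_{n-1}X)$ and $T(\pi_{n-1}Y)$. By Theorem~\ref{thm:BK}, $\cplb{X\cov n_x}$ is $n$-connective, and its map to $\cplb{X_x}$ is bijective on $\pi_i$ for $i>n$. On $\pi_n$ this map is injective, and its image is the preimage of $\Hom(\Z/p^\infty,D)$ under
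\[\pi_n(\cplb{X_x})\to\Hom(\Z/p^\infty,\pi_{n-1}X_x).\]
The same holds for $Y$ and $D'$. By \eqref{eq:preimage}, a homomorphism $\Z/p^\infty\to\pi_{n-1}X_x$ lands in $D$ if and only if its composite with $f$ lands in $D'$. So the two preimages correspond under the equivalence $\cplb{X_x}\cong\cplb{Y_x}$.
\end{proof}

\begin{cor}\label{cor:criterion}
A map $f$ of stalkwise nilpotent sheaves is a $p$-equivalence if and only if $B\bar\pi_1(f)$ is a $p$-equivalence and $\Pi_n(f)$ is an isomorphism for all $n\ge2$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:A-nilp}(1) to the stalks of the natural fiber sequence $X\cov2\to X\to B\bar\pi_1X$, and use Propositions~\ref{prop:detect} and~\ref{prop:invariance}.
\end{proof}

\subsection{The Fundamental Group}

Call a pointed connected sheaf $X$ \emph{good} if $X$ and $\cpl X$ are stalkwise nilpotent. The next lemma is a variant of \cite[Proposition 3.20]{Mat}.

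\begin{lem}\label{lem:step}
Let $V$ be good, let $E$ be a $2$-connective sheaf of spectra, and let $V'$ be the fiber of a pointed map $V\to\Omega^\infty E$. Then $V'$ is good, and
\[\cplb{V'}\cong\tau_{\ge1}\fib\bigl(\cpl V\to\Omega^\infty(\cpl E)\bigr).\]
\end{lem}
\begin{proof}
The completion of $\Omega^\infty E$ is $B=\tau_{\ge1}\Omega^\infty(\cpl E)$, and $\pi_1B$ is uniquely $p$-divisible \cite[Lemmas 2.9 and 3.17]{Mat}. The right-hand side of the formula is $p$-complete \cite[Lemma 3.9, Corollary 3.14]{Mat}. Both it and $V'$ are stalkwise nilpotent by Theorem~\ref{thm:A-nilp}(2). It remains to see that $V'\to\tau_{\ge1}\fib(\cpl V\to B)$ is a $p$-equivalence.

We pass to a stalk, without changing notation. Let $Q\subset\pi_1B$ be the image of $\pi_1(\cpl V)$. The group $Q/p$ is a quotient of $H_1(\cpl V;\F_p)\cong H_1(V;\F_p)$, but $\pi_1V$ maps trivially to $\pi_1B$. So $Q/p=0$, and hence $Q$ and $\pi_1B/Q$ are uniquely $p$-divisible. Thus the covering $B'\to B$ with group $Q$ is a $p$-equivalence. The fiber of the lift $\cpl V\to B'$ is connected and equals $\tau_{\ge1}\fib(\cpl V\to B)$. Since $V\to\cpl V$ and $\Omega^\infty E\to B'$ are $p$-equivalences, we conclude by Theorem~\ref{thm:A-nilp}(1).
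\end{proof}

\begin{defn}
For a pointed connected sheaf $X$ put $\Pi_1(X)\coloneqq\pi_1\bigl(\cplb{B\bar\pi_1X}\bigr)$.
\end{defn}

\begin{thm}\label{thm:topos}
Consider stalkwise nilpotent sheaves $X$ such that $B\bar\pi_1X$ is good; every nilpotent sheaf is of this kind. Then $\cplb{B\bar\pi_1X}\cong B\Pi_1(X)$. A map $f$ between such sheaves is a $p$-equivalence if and only if $\Pi_n(f)$ is an isomorphism for all $n\ge1$.
\end{thm}
\begin{proof}
If $X$ is nilpotent, then $\bar\pi_1X$ has a finite central series, so $B\bar\pi_1X$ is good by Lemma~\ref{lem:step}.

Let $Z=\cplb{B\bar\pi_1X}$. Since $T(\bar\pi_1X)=1$, we have $(B\bar\pi_1X)\cov2=*$. So $Z\cov2$ is $p$-acyclic by Proposition~\ref{prop:invariance}, and as $Z$ is $p$-complete, the map $Z\cov2\to Z$ is null. This map is bijective on $\pi_i$ for $i\ge2$, hence $Z$ is $1$-truncated. The last claim is now Corollary~\ref{cor:criterion}.
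\end{proof}

\section{Completions of Nisnevich Sheaves}\label{sec:nis}

Let $S$ be a noetherian scheme of finite dimension, and let $\X$ be the $\infty$-topos of Nisnevich sheaves on the category $\Sm_S$ of smooth $S$-schemes of finite type. Stalks are taken at the henselian local schemes of the $U\in\Sm_S$. Restriction to the small site $U_\nis$ preserves limits and homotopy sheaves, and $U_\nis$ has homotopy dimension $\le\dim U$ \cite[Theorem 3.7.7.1]{SAG}. So taking sections over an \'etale $U$-scheme lowers the connectivity of a map by at most $\dim U$.

From now on, the $p$-equivalences of $\X$ are called \emph{local}. A map $f$ of sheaves is a \emph{motivic} $p$-equivalence if $(L_\A\Sigma^\infty_+f)\sslash p$ is an equivalence. Local $p$-equivalences are motivic ones. The symbol $\cpl X$ always denotes completion in $\X$.

\begin{defn}
A pointed sheaf $Z$ is \emph{motivically complete} if $\Map_*(-,Z)$ inverts the motivic $p$-equivalences between pointed connected sheaves. A sheaf $X$ is \emph{$\A$-good} if it is good and $\cpl X$ is motivically complete.
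\end{defn}

Motivically complete sheaves are closed under limits and under $\tau_{\ge1}$. By adjunction, they include $\Omega^\infty(\cpl E)$ for every $\A$-invariant sheaf of spectra $E$.

\begin{lem}\label{lem:step-nis}
In the situation of Lemma~\ref{lem:step} the following hold.
\begin{enumerate}
\item If $V$ is $\A$-good and $E$ is $\A$-invariant, then $V'$ is $\A$-good.
\item Let $U\in\Sm_S$ have dimension $d$. If $E\sslash p$ is $m$-connective on $U_\nis$, where $d+3\le m\le\infty$, then $\cplb{V'}\to\cpl V$ is $(m-d-2)$-connective on $U_\nis$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is clear from the formula for $\cplb{V'}$. In (2), the sections of $E\sslash p^r$ over \'etale $U$-schemes are $(m-d)$-connective, so those of $\cpl E$ are $(m-d-1)$-connective. On $U_\nis$, the fiber in the formula is therefore already connected, and its map to $\cpl V$ is $(m-d-2)$-connective.
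\end{proof}

Say that a tower $(Z_s)_{s\ge0}$ of pointed connected sheaves \emph{converges} if, for every $U$ and $n$, almost all maps $Z_{s+1}\to Z_s$ are $n$-connective on $U_\nis$.

\begin{lem}\label{lem:tower}
Let $Z$ be the limit of a convergent tower. For every $U$ and $n$, almost all maps $Z\to Z_s$ are $n$-connective on $U_\nis$. In particular, $Z$ is connected, and it is stalkwise nilpotent if all $Z_s$ are.
\end{lem}
\begin{proof}
Taking sections over \'etale $U$-schemes costs at most $\dim U$ in connectivity, and a sequential limit of anima costs at most one more.
\end{proof}

The next definition is a variant of the local nilpotence of Asok--Fasel--Hopkins \cite{AFH}, in which finiteness is required on small sites instead of stalks.

\begin{defn}\label{def:schemewise}
A pointed connected sheaf $X$ is \emph{schemewise nilpotent} if each $\pi_nX$, $n\ge1$, has a decreasing filtration $(F^\alpha)_{\alpha\le\lambda}$ by $\pi_1X$-stable subsheaves of groups, for some ordinal $\lambda<\omega^2$, such that:
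\begin{enumerate}
\item $F^0=\pi_nX$, $F^\lambda=1$, and $\pi_1X$ acts trivially on each $F^\alpha/F^{\alpha+1}$;
\item for each limit ordinal $\beta\le\lambda$ and each $U\in\Sm_S$ there is an $\alpha<\beta$ with $F^\alpha=F^\beta$ on $U_\nis$.
\end{enumerate}
It is \emph{schemewise $\A$-nilpotent} if the $F^\alpha/F^{\alpha+1}$ can be chosen strictly $\A$-invariant.
\end{defn}

On each $U_\nis$ such a filtration has only finitely many distinct terms, so $X$ is stalkwise nilpotent. The $\A$-nilpotent spaces are the case of finite filtrations. Over a perfect field these are exactly the nilpotent motivic spaces \cite[Lemma 5.19]{Mat}. The following proposition extends \cite[Theorems 3.27 and 5.31]{Mat}.

\begin{prop}\label{prop:good}
A schemewise nilpotent sheaf is good. A schemewise $\A$-nilpotent sheaf is $\A$-good.
\end{prop}
\begin{proof}
We prove the second statement; for the first, ignore $\A$ throughout. Refine $\tau_{\le n}X\to\tau_{\le n-1}X$ by the $n$-truncated sheaves $X_{n,\alpha}$ with $\pi_nX_{n,\alpha}=\pi_nX/F^\alpha$. By the triviality of the action, $X_{n,\alpha+1}$ is the fiber of a map $X_{n,\alpha}\to K(F^\alpha/F^{\alpha+1},n+1)$, as in \cite[Lemma A.15]{Mat}.

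We show by induction on $n$ and $\alpha$ that $X_{n,\alpha}$ is $\A$-good. The successor step is Lemma~\ref{lem:step-nis}(1). Let $\beta=\gamma+\omega$ be a limit ordinal. On each $U_\nis$, the tower $(X_{n,\gamma+j})_j$ is eventually constant with value $X_{n,\beta}$, and the tower of completions is eventually constant by Lemma~\ref{lem:step-nis}(2). Hence $X_{n,\beta}\to\lim_j\cplb{X_{n,\gamma+j}}$ is a local $p$-equivalence. Its target is $p$-complete, motivically complete and stalkwise nilpotent, as required.

On $U_\nis$, the map $\cplb{\tau_{\le n}X}\to\cplb{\tau_{\le n-1}X}$ is now a finite composite of maps as in Lemma~\ref{lem:step-nis}(2), with $m=n+1$. So these maps form a convergent tower; let $Z$ be its limit. By Lemma~\ref{lem:tower}, on any stalk and in any given range of degrees, $X\to Z$ agrees with $\tau_{\le n}X\to\cplb{\tau_{\le n}X}$ for large $n$. Thus $Z\cong\cpl X$, and $X$ is $\A$-good.
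\end{proof}

\begin{cor}\label{cor:base}
For a map $f$ of schemewise $\A$-nilpotent sheaves over $S$, the following are equivalent:
\begin{enumerate}
\item $f$ is a motivic $p$-equivalence;
\item $f$ is a local $p$-equivalence;
\item $\Pi_n(f)$ is an isomorphism for all $n\ge1$.
\end{enumerate}
\end{cor}
\begin{proof}
If (1) holds, then $\cpl f$ is a motivic $p$-equivalence between connected motivically complete sheaves, hence an equivalence. So (1) and (2) are equivalent. If $X$ is schemewise nilpotent, then so is $B\bar\pi_1X$, which is therefore good. Hence (2) and (3) are equivalent by Theorem~\ref{thm:topos}.
\end{proof}

\section{Motivic Spaces over a Perfect Field}\label{sec:motivic}

From now on $S$ is the spectrum of a perfect field $k$. We freely use Morel's results, recalled in Theorem~\ref{thm:A-morel}. A \emph{function field} is a finitely generated extension $F$ of $k$. It is the function field of a smooth $k$-scheme, and we write $G(F)$ for the generic stalk of a sheaf $G$.

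For a pointed connected sheaf $X$, let $\widehat X$ be the $p$-completion of $L_\A X$ in the category of pointed connected motivic spaces \cite[Section 5.2]{Mat}. A connected motivically complete sheaf $Z$ is a retract of $L_\A Z$, hence a motivic space. So $X\to\widehat X$ is characterized as a motivic $p$-equivalence to a connected motivically complete sheaf. In particular, $\widehat X\cong\cpl X$ if $X$ is $\A$-good.

\subsection{Pr\"ufer Subsheaves of Homotopy Sheaves}

\begin{lem}\label{lem:T-strict}
Let $A$ be strictly $\A$-invariant. Then $T(A)$ is strictly $\A$-invariant, and $\bar A(F)$ has no nonzero Pr\"ufer subgroup for any function field $F$.
\end{lem}
\begin{proof}
Let $T'$ be the sum of all strictly $\A$-invariant Pr\"ufer subsheaves of $A$. It is again such a subsheaf, and $A'=A/T'$ has no nonzero one. We show that $A'(F)$ has no nonzero Pr\"ufer subgroup. Then $T(A')$ vanishes on function fields, so $T(A')=0$ by Theorem~\ref{thm:A-morel}(3), and $T'=T(A)$.

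For $a\in A'(U)$ let $[a]\subset A'$ be the image of the corresponding map $\pi_0L_\A\Sigma^\infty_+U\to A'$. This is the smallest strictly $\A$-invariant subsheaf containing $a$, and $[pa]=p[a]$. If $U'\subset U$ is a dense open, then $[a|_{U'}]=[a]$. Indeed, the class of $a$ in $A'/[a|_{U'}]$ vanishes on $U'$, hence on $U$. So $[a]$ is well defined for $a\in A'(F)$.

Now let $a_1,a_2,\dots\in A'(F)$ satisfy $pa_1=0$ and $pa_{i+1}=a_i$. Then $p[a_1]=0$ and $p[a_{i+1}]=[a_i]$. Thus $\bigcup_i[a_i]$ is a strictly $\A$-invariant Pr\"ufer subsheaf of $A'$, and all $a_i$ vanish.
\end{proof}

\begin{lem}\label{lem:T-strong}
Let $G$ be a strongly $\A$-invariant sheaf of groups.
\begin{enumerate}
\item If $T(G)$ is abelian, then it is strictly $\A$-invariant.
\item If $G$ is nilpotent, then $\bar G$ is strongly $\A$-invariant, and $\bar G(F)$ has no nontrivial Pr\"ufer subgroup for any function field $F$.
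\end{enumerate}
\end{lem}
\begin{proof}
The centralizer of any subsheaf of groups $H\subset G$ is strongly $\A$-invariant, since it is the fundamental group of the motivic space $\underline{\Map}(BH,BG)$ at the inclusion. (For the center, compare \cite[Proposition 3.1.22]{AFH}.) Hence every abelian subsheaf of $G$ lies in a strictly $\A$-invariant abelian subsheaf $A$, namely its double centralizer. For $H=T(G)$ we get $T(G)=T(A)$, and (1) follows from Lemma~\ref{lem:T-strict}.

Let $G$ be nilpotent, and let $N$ be a normal, abelian, strictly $\A$-invariant subsheaf. Then $N_1=N\cap Z(G)$ is strictly $\A$-invariant and central, so $G/N_1$ is strongly $\A$-invariant. The action of $G$ on $N/N_1$ has smaller nilpotence length than the one on $N$. By induction, $G/N$ is strongly $\A$-invariant. This applies to $N=T(G)$, so we may now assume $T(G)=1$.

Let $H\subset G$ be generated by the sections $a\in G(U)$, with $U$ connected, whose generic value lies in a Pr\"ufer subgroup of $G(k(U))$. Let $a\in G(U)$ and $b\in G(U')$ be two such sections. Their pullbacks commute at each generic point of $U\times U'$, because by Lemma~\ref{lem:T} any two Pr\"ufer subgroups of a nilpotent group commute. So they commute on $U\times U'$, and hence after any common pullback. Thus $H$ is abelian, and lies in a strictly $\A$-invariant $A\subset G$. We have $T(A)=0$, and every Pr\"ufer subgroup of $G(F)$ lies in $A(F)$. Lemma~\ref{lem:T-strict} finishes the proof.
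\end{proof}

\begin{cor}\label{cor:En-invariant}
Let $X$ be a tame motivic space and $n\ge2$. Then $X\cov n$ and $E_n(X)$ are $\A$-invariant, and $\Pi_n(X)\in\SH^\ph$. The sequence of Theorem~\ref{thm:ses} is a short exact sequence in $\SH^\ph$.
\end{cor}
\begin{proof}
The homotopy sheaves of $X\cov n$ and $E_n(X)$ are strictly $\A$-invariant by the last two lemmas. Completion of sheaves of spectra preserves $\A$-invariance. The inclusion $\SH\subset\Sp(\X)$ and its left adjoint preserve $p$-adically connective objects. So the inclusion is t-exact for the $p$-adic t-structures, and the claims follow.
\end{proof}

\subsection{A Plus Construction}

Write $c=L_\A C$ for $\A$-chains, and similarly $\tilde c$. The functor $c$ preserves colimits, takes products to tensor products of $\Z$-modules in $\SH$, and has connective values. Tensor products of connective objects are connective. As the fiber of $\mathbb S\to\Z$ is $1$-connective, $\Z\otimes-$ does not change the lowest nonzero homotopy sheaf of a connective object of $\SH$. So $f$ is a motivic $p$-equivalence if and only if $c(f)\sslash p$ is an equivalence.

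The construction below is modeled on the homology localization tower of Dror and Dwyer \cite{DD}.

\begin{lem}\label{lem:plus-step}
Let $W\to V$ be a map of pointed connected sheaves, and put $E=c(V,W)$. Suppose that $\tilde c(W)\sslash p$ and $E$ are $2$-connective, and that $E\sslash p$ is $m$-connective for some $m\ge3$. Let $V'$ be the fiber of the canonical map $V\to V/W\to\Omega^\infty E$, with its canonical map from $W$. Then $c(V',W)$ is $2$-connective, and $c(V',W)\sslash p$ is $(m+1)$-connective.
\end{lem}
\begin{proof}
The map $V'\to V$ is a principal bundle for the connected group $K=\Omega^\infty\Sigma^{-1}E$, trivialized over $W$. Let $\epsilon\colon\tilde c(K)\to\Sigma^{-1}E$ be the counit. Applying Lemma~\ref{lem:A-gem} on stalks, and then $L_\A$, gives the first two rows of the following table of lower bounds for the connectivity. We will establish the other two rows.
\[
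\begin{array}{c|cc}
 & \text{integrally} & \text{after }\sslash p\\ \hline
\tilde c(K) & 1 & m-1\\
\fib(\epsilon) & 2 & m+1\\
\fib(q) & 3 & 2m-1\\
\fib(g) & 3 & m+2
\end{array}
\]

Let $N=c(V',W\times K)$, and let $q\colon N\to E$ be the projection. Since $(V,W)$ is the quotient of $(V',W\times K)$ by $K$, we have $E\cong N\otimes_{c(K)}\Z$. The skeletal filtration of the bar construction filters $\cofib(q)$ with quotients $\Sigma^jN\otimes\tilde c(K)^{\otimes j}$, $j\ge1$. So if $N$ is $a$-connective and $\tilde c(K)$ is $b$-connective with $b\geq1$, then $\fib(q)$ is $(a+b)$-connective. Starting from $a=0$, we see inductively that $N$ is as connective as $E$. The same argument works after tensoring with $\F_p$. This gives the third row.

The triple $(V',W\times K,W)$ gives a fiber sequence
\[c(V',W)\to N\xrightarrow{\ \partial\ }\Sigma\,c(W)\otimes\tilde c(K).\]
Let $g\colon\Sigma\,c(W)\otimes\tilde c(K)\to\Sigma\tilde c(K)\to E$ be the augmentation followed by $\Sigma\epsilon$. Its fiber is an extension of $\Sigma\fib(\epsilon)$ by $\Sigma\tilde c(W)\otimes\tilde c(K)$. This gives the fourth row.

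There is a map of triples $(V',W\times K,W)\to(*,K,*)$ covering $(V,W)\to(\Omega^\infty E,*)$. Moreover, the composite $c(V,W)\to\tilde c(\Omega^\infty E)\to E$ is the identity. By naturality of boundary maps, $g\partial$ therefore agrees with $q$ up to sign. We obtain a fiber sequence
\[\Sigma^{-1}\fib(g)\to c(V',W)\to\fib(q).\]
The lemma follows from the table, as $2m-1\ge m+1$.
\end{proof}

\begin{prop}\label{prop:plus}
Let $W$ be a pointed connected sheaf such that $\tilde c(W)\sslash p$ is $2$-connective. Then $\widehat W$ is stalkwise nilpotent, and $\tilde C(\widehat W)\sslash p$ is $2$-connective.
\end{prop}
\begin{proof}
Start with $V_0=*$ and iterate Lemma~\ref{lem:plus-step}. We get a tower $(V_s)_s$ under $W$ such that $V_{s+1}=\fib(V_s\to\Omega^\infty E_s)$, where $E_s=c(V_s,W)$ is $2$-connective and $E_s\sslash p$ is $(s+3)$-connective. By Lemma~\ref{lem:step-nis}, all $V_s$ are $\A$-good, and the tower $Z_s=\cplb{V_s}$ converges. Its limit $Z$ is connected, stalkwise nilpotent and motivically complete.

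By Lemma~\ref{lem:A-gem}, the fiber of $V_{s+1}\to V_s$ has no reduced $\F_p$-homology below degree $s+2$. So $C(V_s,V_{s+1})\sslash p$ is $(s+3)$-connective, and then so is $C(Z_s,Z_t)\sslash p$ for all $t\ge s$. By Lemma~\ref{lem:tower}, on each stalk and in each range of degrees $Z$ agrees with $Z_t$ for large $t$. Hence $C(Z_s,Z)\sslash p$ is $(s+3)$-connective. For $s=0$ this says that $\tilde C(Z)\sslash p$ is $2$-connective.

Now both $c(Z_s,Z)\sslash p$ and $c(Z_s,W)\sslash p\cong E_s\sslash p$ are $(s+3)$-connective. So $c(Z,W)\sslash p$ is $(s+2)$-connective for every $s$, and thus zero. This shows $Z\cong\widehat W$.
\end{proof}

For a pointed connected sheaf $Z$, let $Z_P\to Z$ be the covering with fundamental group $P(\pi_1Z)$.

\begin{prop}\label{prop:tame}
Let $Z$ be connected and motivically complete, and put $G=\pi_1Z$. Then $Z$ is tame, $B(P(G)/T(G))$ is $p$-acyclic in $\X$, and $Z\cov2\to Z_P$ is a local $p$-equivalence.
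\end{prop}
\begin{proof}
We have $H_1(Z_P;\F_p)=0$, so Proposition~\ref{prop:plus} applies to $W=Z_P$. The map $W\to Z$ factors through $\widehat W$. Hence $W\to\widehat W$ is injective on all homotopy sheaves, and $W$ is stalkwise nilpotent. So is its covering $Z\cov2$, i.e.\ $Z$ is tame.

By Theorem~\ref{thm:A-nilp}(3), every element in a stalk of $P(G)$ has a $p$-th root. The same then holds for the subsheaf of $p$-power torsion sections of $P(G)$. This subsheaf thus has Pr\"ufer abelianization, and so equals $T(G)$. Hence $P(G)/T(G)$ has no $p$-torsion, and its classifying space is $p$-acyclic by Theorem~\ref{thm:A-nilp}(3). The last claim follows from Theorem~\ref{thm:A-nilp}(1).
\end{proof}

\subsection{The Whitehead and Hurewicz Theorems}

\begin{defn}\label{def:pip}
For a pointed connected motivic space $X$ put
\[\pi_1^p(X)\coloneqq\pi_1(\widehat X)/P(\pi_1\widehat X),\qquad\pi_n^p(X)\coloneqq\Pi_n(\widehat X)\quad(n\ge2).\]
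By Proposition~\ref{prop:tame} and Corollary~\ref{cor:En-invariant}, $\pi_n^p(X)\in\SH^\ph$ for $n\ge2$.
\end{defn}

\begin{thm}\label{thm:whitehead}
A map $f\colon X\to Y$ of pointed connected motivic spaces is a motivic $p$-equivalence if and only if $\pi^p_n(f)$ is an isomorphism for all $n\ge1$.
\end{thm}
\begin{proof}
If $f$ is a motivic $p$-equivalence, then $\widehat f$ is an equivalence. Conversely, suppose that all $\pi_n^p(f)$ are isomorphisms. Since $\widehat X$ and $\widehat Y$ are tame, $\widehat f\cov2$ is a local $p$-equivalence by Proposition~\ref{prop:detect}. By Proposition~\ref{prop:tame}, so is $\widehat X_P\to\widehat Y_P$. These are the fibers of $\widehat X$ and $\widehat Y$ over $B\pi_1^p(X)\cong B\pi_1^p(Y)$. The Serre spectral sequence on stalks shows that $\widehat f$ is a local $p$-equivalence. Hence $f$ is a motivic $p$-equivalence.
\end{proof}

\begin{thm}\label{thm:hurewicz}
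Let $X$ be a pointed connected motivic space and $n\ge2$. Then $(\Sigma^\infty X)\sslash p\in\SH$ is $n$-connective if and only if $\pi_i^p(X)$ is trivial for $1\le i<n$. In this case $\pi_n^p(X)\cong\pi_n^p(\Sigma^\infty X)$ naturally.
\end{thm}
\begin{proof}
As the fiber of $\mathbb S\to\Z$ is $1$-connective, we may replace $\Sigma^\infty X$ by $\tilde c(X)$, and then by $\tilde c(Z)$, where $Z=\widehat X$. For $j\ge2$, consider the condition
\[(*_j)\qquad Z\cov j\to Z\text{ is a local $p$-equivalence.}\]
Suppose that $(*_j)$ holds. Apply $L_\A$ to the map $u\colon\tilde C(Z\cov j)\to E_j(Z)$ of Proposition~\ref{prop:layers}, whose target is already $\A$-invariant. We find that $\tilde c(Z)\sslash p$ is $j$-connective and that $\pi_j^p(\tilde c(Z))\cong\pi_j^p(X)$. In particular, $\tilde c(Z)\sslash p$ is $(j+1)$-connective if and only if $\pi_j^p(X)=0$. In that case $\Omega^\infty E_j(Z)$ is $p$-acyclic, so $(*_{j+1})$ holds by Proposition~\ref{prop:layers}(3) and Theorem~\ref{thm:A-nilp}(1).

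If $\pi_1^p(X)=1$, then $Z_P=Z$, and $(*_2)$ holds by Proposition~\ref{prop:tame}. If $\tilde c(X)\sslash p$ is $2$-connective, then $H_1(Z;\F_p)=0$ by Proposition~\ref{prop:plus}, so $\pi_1^p(X)=1$. The theorem follows by induction on $n$.
\end{proof}

\subsection{The Nilpotent Case}

\begin{prop}\label{prop:ses-motivic}
Let $X$ be a schemewise $\A$-nilpotent motivic space. Then $\cplb{B\pi_1^p(X)}\cong B\Pi_1(X)$, and $\pi_n^p(X)\cong\Pi_n(X)$ for $n\ge2$. In particular, for $n\ge2$ there is a natural short exact sequence in $\SH^\ph$
\[0\to\LL_0\pi_n(X)\to\pi^p_n(X)\to\LL_1\pi_{n-1}(X)\to0.\]
\end{prop}
\begin{proof}
By Proposition~\ref{prop:good}, $X\to\widehat X$ is a local $p$-equivalence of stalkwise nilpotent sheaves. By Corollary~\ref{cor:criterion}, it induces isomorphisms on $\Pi_n$ for $n\ge2$, and a local $p$-equivalence $B\bar\pi_1X\to B\bar\pi_1\widehat X$. The map $B\bar\pi_1\widehat X\to B\pi_1^p(X)$ has $p$-acyclic fiber by Proposition~\ref{prop:tame}. Now use Theorem~\ref{thm:topos} and Corollary~\ref{cor:En-invariant}.
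\end{proof}

We recall Mattis' definition. Let $\iota$ be the inclusion of Nisnevich sheaves into Zariski sheaves. Let $\nu^*\dashv\nu_*$ be the embedding of Zariski sheaves into hypercomplete pro-Zariski sheaves \cite[Theorem B.24]{Mat}. The latter are the product-preserving presheaves on a certain category $\mathcal W$ of affine schemes. Every $w\in\mathcal W$ is a cofiltered limit of smooth schemes $U_i$ along local isomorphisms, and $\mathcal W$ contains the spectra of all function fields. Put $\rho=\nu^*\iota$. Then \cite[Definitions 4.66 and 5.44]{Mat}
\[\piM_n(X)=L_\A L_\nis\,\nu_*\pi_n\bigl(\cplb{\rho X}\bigr)\quad(n\ge2),\qquad\piM_1(X)=L_\nis\,\nu_*\pi_1\bigl(\cplb{\rho X}\bigr).\]
Here $\nu_*$ is applied to sheaves of spectra in the first formula, and to sheaves of groups in the second. We use the following results from \cite{Mat}.
\begin{enumerate}[label=(\alph*)]
\item On pointed connected motivic spaces and on $\SH$, the functor $\iota$ commutes with homotopy sheaves, including $\pi_0$ (Lemmas 5.11, 5.15, Corollary 5.16).
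\item Homotopy sheaves and $p$-completions of pro-Zariski sheaves are computed objectwise on $\mathcal W$ (Lemma 4.15, Proposition 4.18). For a sheaf of sets $A$ we have $(\nu^*A)(w)=\colim_iA(U_i)$ (Theorem B.24).
\item For a Zariski sheaf of spectra $E$ we have $\nu_*(\cplb{\nu^*E})\cong\cpl E$ (Lemma 4.30). For a truncated nilpotent motivic space $Y$ we have $\tau_{\ge1}\nu_*(\cplb{\rho Y})\cong\iota(\cpl Y)$ (Lemma 4.33, Theorem 5.34).
\end{enumerate}

\begin{thm}\label{thm:comparison}
For nilpotent motivic spaces $X$ there are natural isomorphisms $\piM_n(X)\cong\Pi_n(X)$ for all $n\ge1$.
\end{thm}
\begin{proof}
Let $G$ be a homotopy sheaf of $X$, and let $w\in\mathcal W$. By Lemma~\ref{lem:T-strong}, $BT(G)\to BG\to B\bar G$ is a fiber sequence of connected motivic spaces. By (a) and (b), the sequence
\[1\to(\rho T(G))(w)\to(\rho G)(w)\to(\rho\bar G)(w)\to1\]
is exact. Its first term is Pr\"ufer: it is $p$-power torsion by the colimit formula in (b), and $p$-divisible because $A\mapsto(\rho A)(w)$ is exact on strictly $\A$-invariant sheaves. The last term embeds into the product of its germs at the points of $w$. These are Zariski stalks of $\bar G$, so they embed into groups $\bar G(F)$. By Lemma~\ref{lem:T-strong}, the last term therefore has no nontrivial Pr\"ufer subgroup.

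Let $n\ge2$, and consider the maps of nilpotent motivic spaces
\[X\leftarrow X\cov n\to\Omega^\infty E_n(X).\]
Apply $\rho$ and evaluate at $w$. By the previous paragraph, both maps induce isomorphisms on $\Ext(\Z/p^\infty,\pi_n)$ and $\Hom(\Z/p^\infty,\pi_{n-1})$. By Theorem~\ref{thm:BK}, they induce isomorphisms on $\pi_n$ of the completions. For the same reason, the completion of the spectrum $(\rho E_n(X))(w)$ is concentrated in degree $n$. Thus
\[\pi_n\bigl(\cplb{\rho X}\bigr)\cong\Sigma^{-n}\cplb{\rho E_n(X)}.\]
By (c), $\nu_*$ takes this to $\Sigma^{-n}\cplb{\iota E_n(X)}\cong\iota\Pi_n(X)$, which is an $\A$-invariant Nisnevich sheaf. This proves the claim for $n\ge2$.

Similarly, $\cplb{\rho B\bar\pi_1X}$ is $1$-truncated and has the same fundamental group as $\cplb{\rho X}$. By (c) and Theorem~\ref{thm:topos},
\[\nu_*\pi_1\bigl(\cplb{\rho X}\bigr)\cong\Omega\,\nu_*\bigl(\cplb{\rho B\bar\pi_1X}\bigr)\cong\iota\,\Omega\bigl(\cplb{B\bar\pi_1X}\bigr)\cong\iota\,\Pi_1(X).\qedhere\]
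\end{proof}

\begin{cor}\label{cor:question}
A map $f$ of pointed nilpotent motivic spaces is a motivic $p$-equivalence if and only if $\piM_n(f)$ is an isomorphism for all $n\ge1$.
\end{cor}
\begin{proof}
Combine Theorem~\ref{thm:comparison} and Corollary~\ref{cor:base}.
\end{proof}

\begin{rmk}
The proof of Theorem~\ref{thm:comparison}, for $X=BG$ and $n=2$, shows that our $\LL_1G$ is the one of \cite[Definition 5.48]{Mat}. We have not used \cite[Lemma 4.64]{Mat}, which identifies $(\LL_1A)\sslash p$ with $A[p]\cap\bigcap_rp^rA$ for every pro-Zariski sheaf $A$. That identification fails for the constant sheaf on a reduced $p$-group with an element of order $p$ and infinite height. Lemma~\ref{lem:T-strict} takes its place, so Theorem~\ref{thm:Mattis} is not affected.
\end{rmk}

\subsection{Spaces with Fundamental Group \texorpdfstring{$\Gm$}{Gm}}

In this subsection $k$ is moreover infinite and of characteristic $\ne2$. Let $M$ be strictly $\A$-invariant. Its contraction $M_{-1}$ is the strictly $\A$-invariant sheaf of pointed maps $\varphi\colon\Gm\to M$. Units act on it by $(\langle u\rangle\varphi)(t)=\varphi(ut)-\varphi(u)$. We use three known results.
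\begin{enumerate}[label=(\roman*)]
\item The sheaf $M_{-3}$ is a term of a homotopy module \cite[Section 4]{Bac}.
\item The terms of a homotopy module have Milnor--Witt transfers, which extend the action of the $\langle u\rangle$ \cite{AN}.
\item The Nisnevich sheafification of an $\A$-invariant presheaf with Milnor--Witt transfers is strictly $\A$-invariant \cite{GP,DF}.
\end{enumerate}

\begin{prop}\label{prop:Gm}
If $\operatorname{cd}_2(k)<\infty$, then every pointed connected motivic space with fundamental group $\Gm$ is schemewise $\A$-nilpotent.
\end{prop}
\begin{proof}
We construct a filtration as in Definition~\ref{def:schemewise} on any strictly $\A$-invariant sheaf $M$ with a $\Gm$-action. Define $\delta\colon M\to M_{-1}$ by $\delta(m)(t)=t\cdot m-m$. Then $\delta(u\cdot m)=\langle u\rangle\delta(m)$, and $\Gm$ acts trivially on $\ker\delta$. Iterating, we get equivariant maps $\delta^i\colon M\to M_{-i}$, and the action on $\ker\delta^{i+1}/\ker\delta^i$ is trivial.

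By (i) and (ii), $N=M_{-4}$ has Milnor--Witt transfers. Let $N^j(V)\subset N(V)$ be the subgroup generated by the elements
\[\alpha^*\bigl((\langle u_1\rangle-1)\cdots(\langle u_j\rangle-1)\,x\bigr),\]
where $\alpha$ is a finite Milnor--Witt correspondence from $V$ to some $U$, the $u_i$ are units on $U$, and $x\in N(U)$. These subgroups form a decreasing sequence of subpresheaves with transfers, with $N^0=N$. They are $\A$-invariant, as is any subpresheaf of $N$. Replacing $\alpha$ by the correspondence $(\mathrm{id},\alpha)$ from $V$ to $V\times U$, we see that $(\langle u\rangle-1)N^j(V)\subset N^{j+1}(V)$ for every unit $u$ on $V$. So the sheafifications $F^jN$ are strictly $\A$-invariant by (iii), and the action on $F^jN/F^{j+1}N$ is trivial.

Over a function field $F$, a correspondence $\alpha$ is a finite sum of closed points $y$ of $U_F$, with coefficients in twisted Grothendieck--Witt groups of the residue fields $\kappa(y)$. Composing with $\langle u\rangle$ multiplies the coefficient at $y$ by $\langle u(y)\rangle$. If $j>\operatorname{cd}_2(k)+\operatorname{trdeg}(F/k)$, then the $j$-th power of the fundamental ideal of $\kappa(y)$ is zero, by the Milnor conjecture \cite{OVV} and the Arason--Pfister theorem. So $N^j(F)=0$ for such $j$. Hence $F^jN$ vanishes on $U_\nis$ for $j>\operatorname{cd}_2(k)+\dim U$.

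The required filtration of $M$ consists of the sheaves $(\delta^4)^{-1}(F^jN)$ for $j<\omega$, followed by $\ker\delta^4\supset\dots\supset\ker\delta\supset0$.
\end{proof}

\subsection{A Metabelian Example}\label{sec:example}

We prove Theorem~\ref{thm:intro-example}. Let $k$ again be any perfect field, and let $L/k$ be an extension of degree $e>1$ prime to $2p$. Let $\mathcal U\subset*$ be the presheaf of those $U\in\Sm_k$ that admit a $k$-morphism to $\operatorname{Spec}L$. For connected $U$, put $\Gamma(U)=\bar\F_p^\times$ if $U$ belongs to $\mathcal U$, and $\Gamma(U)=1$ otherwise; extend $\Gamma$ to disjoint unions by taking products.

Since smooth schemes are normal, $\mathcal U$ and $\Gamma$ are $\A$-invariant and invert dense open immersions. They therefore take Nisnevich squares to homotopy cartesian squares, and so does $\Gamma$ when viewed as a presheaf of discrete spectra. Thus $\mathcal U$ is a sheaf, and $\Gamma$ is strictly $\A$-invariant.

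Let $R=\bigcup_qW(\F_q)$ be the union of the rings of Witt vectors of the finite subfields of $\bar\F_p$. The group $\bar\F_p^\times$ acts on $R$ through Teichm\"uller representatives. Put
\[V=\Gm\otimes_\Z R,\qquad G=V\rtimes\Gamma.\]
As $R$ is torsion-free, $V$ is a filtered colimit of split tori. So $V$ is strictly $\A$-invariant, and $G$ is strongly $\A$-invariant and metabelian.

Let $\Lambda=\cofib(\mathcal U_+\to S^0)$. Its stalk at a henselian local ring $\mathcal O$ is $*$ if $L$ embeds into $\mathcal O$ over $k$, and $S^0$ otherwise.

\begin{lem}\label{lem:P1}
We have $\Sigma^\infty(\PP^1\wedge\Lambda)\sslash p=0$ in $\SH$.
\end{lem}
\begin{proof}
Point $\PP^1$ at $\infty$. Let $\phi$ be the minimal polynomial of a generator of $L$, and let $y\in\PP^1$ be its zero. The composite of $\phi\colon\PP^1\to\PP^1$ with the motivic equivalence $\PP^1\to\PP^1/(\PP^1\smallsetminus0)$ factors through $\PP^1/(\PP^1\smallsetminus y)$. If an $\mathcal O$-point of $\PP^1$ meets $y$, then $L$ embeds into the residue field of $\mathcal O$, and hence into $\mathcal O$. So $\PP^1/(\PP^1\smallsetminus y)\wedge\Lambda$ has trivial stalks, and $\phi\wedge\Lambda$ is motivically null.

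Linear interpolation of monic polynomials shows that $\phi$ is $\A$-homotopic to $t\mapsto t^e$. In $\operatorname{End}(\Sigma^\infty\PP^1)=GW(k)$, this map is $1+rh$, where $r=(e-1)/2$ and $h$ is the hyperbolic form \cite[Lemma 3.14, Corollary 6.43]{Mor}. Since $h^2=2h$, we have $(1+rh)(e-rh)=e$. So $e$ acts as zero on $\Sigma^\infty(\PP^1\wedge\Lambda)$, and $e$ is prime to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intro-example}]
If $L$ embeds into $\mathcal O$, then the stalk $B\bigl((\mathcal O^\times\otimes R)\rtimes\bar\F_p^\times\bigr)$ of $BG$ is $p$-acyclic by Lemma~\ref{lem:A-quillen}. Otherwise $G$ and $V$ have the same stalk. Hence both maps
\[BG\to BG\wedge\Lambda\leftarrow BV\wedge\Lambda\]
are local $p$-equivalences.

The space $B\Gm$ is motivically equivalent to $\PP^\infty$, which is filtered with quotients $(\PP^1)^{\wedge i}$, $i\ge1$ \cite{MV}. The suspension spectrum of $B\Gm^s$ is a sum of positive smash powers of $\Sigma^\infty B\Gm$. So $\Sigma^\infty BV$ lies in the localizing tensor ideal of $\SH$ generated by $\Sigma^\infty\PP^1$. By Lemma~\ref{lem:P1}, $\Sigma^\infty(BV\wedge\Lambda)\sslash p=0$. Thus $BG\to*$ is a motivic $p$-equivalence.

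Now let $F=k(t)$, and let $\mathcal G=\pi_1(\cplb{\rho BG})$. Evaluation at the connected object $\operatorname{Spec}F\in\mathcal W$ is a point of the pro-Zariski topos, so it preserves $p$-equivalences. Hence $G(F)\to\mathcal G(\operatorname{Spec}F)$ is bijective on $H_1(-;\F_p)$. As $L$ does not embed into $F$, we have $G(F)=F^\times\otimes R$, which is not $p$-divisible. So this homomorphism is nontrivial. It factors through the generic stalk $(\nu_*\mathcal G)(F)=\piM_1(BG)(F)$, which is therefore nontrivial.
\end{proof}

\begin{rmk}
In this example $\widehat{BG}=*$, whereas $\cplb{BG}\ne*$. So the Nisnevich and the motivic completion of a connected motivic space can differ, and Corollary~\ref{cor:base} fails for metabelian fundamental groups.
\end{rmk}

\appendix
\section{Background Material}\label{sec:appendix}

\subsection{Anima}

For a nilpotent group $G$, the term $\Ext(\Z/p^\infty,G)$ in Theorem~\ref{thm:BK} means $\pi_1(\cplb{BG})$, and $\Hom(\Z/p^\infty,G)$ is the set of group homomorphisms \cite[VI.2]{BK}. The Ext term vanishes for Pr\"ufer groups. By (1) below, it does not change if one divides out a normal Pr\"ufer subgroup. The following facts are standard; see \cite[II.4, II.5, V.2, V.3]{BK} and \cite{MP}.

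\begin{thm}\label{thm:A-nilp}\leavevmode
\begin{enumerate}
\item A fiber sequence of three connected nilpotent anima stays a fiber sequence after $p$-completion. Hence, if two components of a map of such sequences are $p$-equivalences, so is the third.
\item The base component of the fiber of a map of nilpotent anima is nilpotent.
\item In a nilpotent group $G$ with $p$-divisible abelianization, every element has a $p$-th root. If moreover $G$ has no $p$-torsion, then $BG$ is $p$-acyclic.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:A-torsion}
Let $f\colon X\to Y$ be a $p$-equivalence of nilpotent anima, and $j\ge1$. Then the map $t(\pi_jX)\to t(\pi_jY)$ of $p$-power torsion subgroups is surjective with Pr\"ufer kernel.
\end{lem}
\begin{proof}
Put $\Phi X=\fib(X_{(p)}\to X_{\mathbb Q})$. The arithmetic square \cite{DDK} for $X_{(p)}$ says that $X_{(p)}\cong\cpl X\times_{(\cpl X)_{\mathbb Q}}X_{\mathbb Q}$. So $\Phi X\cong\Phi(\cpl X)$, and $\Phi f$ is an equivalence. The long exact sequence gives natural short exact sequences
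\[0\to\pi_{j+1}X\otimes\Z/p^\infty\to\pi_j\Phi X\to t(\pi_jX)\to1.\]
Hence $t(\pi_jX)\to t(\pi_jY)$ is surjective, and its kernel is a quotient of $\pi_{j+1}Y\otimes\Z/p^\infty$.
\end{proof}

\begin{lem}\label{lem:A-hurewicz}
Let $n\ge2$, and let $W$ be an $(n-1)$-connective nilpotent anima such that $D=\pi_{n-1}W$ is Pr\"ufer. Then $\pi_nW\to H_nW$ is surjective with Pr\"ufer kernel.
\end{lem}
\begin{proof}
Put $K=K(D,n-1)$. The Serre spectral sequence of $W\to K$ gives an exact sequence
\[H_{n+1}K\to(\pi_nW)_{\pi_1W}\to H_nW\to H_nK.\]
The last term is zero; for $n=2$ it is $\Lambda^2D=0$. The first term is $p$-power torsion. It is also $p$-divisible: $K$ is $p$-equivalent to $K(A,n)$ for a free abelian group $A$, so $H_{n+1}(K;\F_p)=0$.

It remains to show, for $n=2$, that $I\pi_2W$ is Pr\"ufer, where $I\subset\Z[D]$ is the augmentation ideal. The filtration by the $I^j\pi_2W$ is finite. For $j\ge1$, its $j$-th quotient is a quotient of the tensor product of $D$ with the previous one, and so is Pr\"ufer.
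\end{proof}

\begin{lem}\label{lem:A-gem}
Let $E$ be a $1$-connective $\Z$-module spectrum, and let $\epsilon\colon\tilde C(\Omega^\infty E)\to E$ be the counit. Then $\fib(\epsilon)$ is $2$-connective. If $E\sslash p$ is $r$-connective with $r\ge2$, then $\tilde C(\Omega^\infty E)\sslash p$ is $r$-connective and $\fib(\epsilon)\sslash p$ is $(r+2)$-connective.
\end{lem}
\begin{proof}
On homotopy groups, $\epsilon$ is left inverse to the Hurewicz map. So $\pi_i\fib(\epsilon)$ is the cokernel of the Hurewicz map in degree $i$, and the first claim follows. For the others we may replace $E$ by $\cpl E$, which is $r$-connective. The Hurewicz map of an $r$-connective anima with $r\ge2$ is surjective in degrees $\le r+1$.
\end{proof}

The next lemma is a form of Quillen's weight argument \cite[Section 11]{Qui}.

\begin{lem}\label{lem:A-quillen}
Let $A$ be an abelian group and $R=\bigcup_qW(\F_q)$. Then the classifying space of $(A\otimes R)\rtimes\bar\F_p^\times$ is $p$-acyclic.
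\end{lem}
\begin{proof}
Homology commutes with filtered colimits. So it suffices to show, for finitely generated $A$ and $q=p^a$, that $(A\otimes W(\F_q))\rtimes\F_q^\times$ has no $\F_p$-homology in degrees $0<i<a(p-1)$. As $\F_q^\times$ has order prime to $p$, this means that the trivial character does not occur in $H_i(A\otimes W(\F_q);\bar\F_p)$.

The group $A\otimes W(\F_q)$ has a finite equivariant filtration with quotients $W(\F_q)$ or $\F_q$. The $\F_p$-homology of each of these is a tensor product of exterior and divided power algebras on copies of $\F_q$ in degrees $1$ or $2$. By the Hochschild--Serre spectral sequences, every character that occurs in degree $i>0$ is $\lambda\mapsto\lambda^s$, where $s$ is a nonempty sum of at most $i$ powers of $p$. Such an $s$ has digit sum at most $i$ in base $p$. A positive multiple of $q-1$ has digit sum at least $a(p-1)$.
\end{proof}

\subsection{Strongly and Strictly Invariant Sheaves}

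\begin{thm}[Morel \cite{MorStable,Mor}]\label{thm:A-morel}
Let $k$ be a perfect field.
\begin{enumerate}
\item For a pointed motivic space, $\pi_1$ is strongly $\A$-invariant and $\pi_n$ is strictly $\A$-invariant for $n\ge2$. A pointed connected sheaf with such homotopy sheaves is a motivic space. Abelian strongly $\A$-invariant sheaves are strictly $\A$-invariant.
\item The functor $L_\A$ preserves connected sheaves and connective sheaves of spectra. A sheaf of spectra is $\A$-invariant if and only if its homotopy sheaves are strictly $\A$-invariant. Strictly $\A$-invariant sheaves are closed under kernels, cokernels, extensions and sums.
\item If $G$ is strongly $\A$-invariant and $U\in\Sm_k$ is connected, then $G(U)\to G(k(U))$ is injective.
\end{enumerate}
\end{thm}

By (1), strongly $\A$-invariant sheaves of groups are closed under fiber products. They are also closed under extensions, and under quotients by central strictly $\A$-invariant subsheaves. Indeed, in a fiber sequence of sheaves with connected base, the total space is a motivic space if the base and the fiber are \cite[Lemma 2.2.10]{AWW}. Apply this to $BN\to BG\to B(G/N)$ and to $BG\to B(G/N)\to K(N,2)$, respectively.

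\end{document}
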